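\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\DR}{DR}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{ilem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{irem}{Remark}

\begin{document}
\title[Strong monodromy conjecture and general cones]{Strong monodromy conjecture and cones over general projective hypersurfaces with arbitrary singularities}
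\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any weighted homogeneous polynomial of degree $d$, with integer weights $e_j\geqslant2$. We substitute general forms of degrees $e_j$ in $n$ variables into $F$, allowing arbitrary terms of higher order. We prove that this operation preserves the strong monodromy conjecture, for the motivic and the topological zeta function, including the bound of pole orders by root multiplicities. The reason is that the multiplicity of $-n/d$ in the Bernstein-Sato polynomial always goes up. We also prove that $-n/d$ is a root for the general member of any family of projective hypersurfaces which acquires a node. No condition is imposed on the singularities or on the ratio $n/d$.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent
Let $Z\subset\PP^{n-1}$ be the hypersurface defined by a form $f$ of degree $d$, not necessarily reduced, with $n\geqslant2$. Put $\al:=\frac nd$. The {\it strong monodromy conjecture} \cite{DL1}, \cite{DL2} predicts that every pole of the topological or motivic zeta function is a root of the Bernstein-Sato polynomial. Its form {\it with multiplicities} also bounds the order of the pole by the multiplicity of the root, see Section~\ref{S1}. In going from $Z$ to its cone, the zeta function gets the extra denominator $ds+n$. One must therefore find an extra factor $s+\al$ in $b_f(s)$, or a cancellation.

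Outside hyperplane arrangements \cite{DY}, \cite{Wu}, this has mainly been studied for mild singularities. Saito \cite{Sa} and Bath and Veys \cite{BV} treat weighted homogeneous isolated singularities. A formula of Park \cite[Theorem 6.1]{Pa} gives the root when the minimal exponent of $Z$ is at least $\al$. In this paper the singularities are arbitrary, and we require instead that $Z$ be general in a family.

Let $(f_t)_{t\in T}$ be an algebraic family of forms of degree $d$, with $T$ irreducible. We say that it {\it acquires a node} if there is $(p,t_0)\in\PP^{n-1}\times T$ near which, in an affine chart, $f_t=u_t^{\mu}$ for an integer $\mu\geqslant1$ and a holomorphic family of functions $u_t$ such that
\begin{itemize}
\item $u_{t_0}$ has a nondegenerate critical point at $p$, with critical value $0$;
\item the nearby critical value of $u_t$ is not identically zero in $t$.
\end{itemize}
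Nothing is required away from $p$. Throughout, ``general'' means in a dense Zariski-open subset.

\begin{ithm}\label{T1}
Let $f$ be a general member of a family which acquires a node. Then $-\frac nd$ is a root of $b_{h,0}(s)$ for every holomorphic germ $h$ with initial form $f$. In particular, if the strong monodromy conjecture holds for $f$ outside the origin, then it holds at the origin.
\end{ithm}

That a nonzero period yields a root is a classical principle, see \cite{Ma}, \cite{Lo}, \cite{Wa}. We use the period attached to the node, whose asymptotics go back to Leray \cite{Le}. Its leading coefficient is the inverse of a Gamma value, and a degree count shows that this never vanishes.

\begin{icor}\label{C1}
The conclusion of Theorem~{\rm\ref{T1}} holds in the following cases.
\begin{itemize}
\item[(a)] $f=G(x,g(x))$, where $G(x,y)$ is weighted homogeneous and depends on $y$, with $\deg x_i=1$, $\deg y=e\geqslant2$, and $g$ is a general form of degree $e$.
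\item[(b)] $f$ is a general element of $I_d$, for a homogeneous ideal $I$ with $I_{d-2}\ne0$.
\item[(c)] $Z$ is a general linear section of a hypersurface having an irreducible component whose Gauss map has rank at least $n-1$.
\end{itemize}
\end{icor}

Our main result concerns multiplicities. Give the coordinates of $Y:=\C^N$ integer weights $e_1,\dots,e_N\geqslant2$, and let $F$ be any weighted homogeneous polynomial of degree $d>0$ on $Y$. Set $\Phi:=\bigoplus_j\C[x_1,\dots,x_n]_{e_j}$. A map $\varphi:(\C^n,0)\to Y$ has {\it leading part} $g\in\Phi$ if each $\varphi_j-g_j$ vanishes at $0$ to order greater than $e_j$. Let $B(s)$ be the monic polynomial of least degree such that
$$Y^{\circ}:=\{y\in Y\mid b_{F,y}(s)\ \hbox{divides}\ B(s)\}$$
has complement of codimension at least $n$ in $Y$. Thus $B(s)$ collects the local Bernstein-Sato polynomials of $F$ along the strata of codimension at most $n-1$. In particular $B(s)=b_F(s)$ if $n>N$.

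\begin{ithm}\label{T2}
For general $g\in\Phi$ and every $\varphi$ with leading part $g$, the polynomial $b_{F\circ\varphi,0}(s)$ is divisible by $\bigl(s+\frac nd\bigr)B(s)$.
\end{ithm}

Since the zeta function gains at most the same factor in its denominator, we get the following.

\begin{ithm}\label{T3}
Assume the strong monodromy conjecture holds for $F$ on $Y^{\circ}$, in its motivic or topological version, with or without multiplicities. Then the same version holds for $F\circ\varphi$ at the origin, for general $g\in\Phi$ and every polynomial map $\varphi$ with leading part $g$.
\end{ithm}

The case $N=1$, $F=y$ is that of semi-homogeneous isolated singularities, which is contained in \cite{BBV}. Genericity is used in a different way in \cite{BvV}, where a general factor of very large degree is adjoined under a non-resonance condition. Here the degrees may be $2$, the number $\frac nd$ may be arbitrarily large, and resonance is allowed. Every known weighted homogeneous case of the conjecture now gives further cases in any number of variables, for instance the following.

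\begin{icor}\label{C2}
Let $\varphi$ be as in Theorem~{\rm\ref{T3}}. The strong monodromy conjecture holds for $F\circ\varphi$ at the origin
\begin{itemize}
\item[(a)] in the motivic and topological versions, if $F$ is any product of linear forms;
\item[(b)] in both versions with multiplicities, if $F$ is the determinant of a square matrix of variables;
\item[(c)] in the topological version with multiplicities, if $F$ defines a reduced curve in $\PP^2$ whose singularities are weighted homogeneous.
\end{itemize}
\end{icor}

When $B(-\al)=0$, the additional factor in Theorem~\ref{T2} comes from a section of a $\D$-module supported on $\{F=0\}$, possibly deep in the singular locus. Set $A:=\{x_n=1\}\subset\C^n$, and regard $g\in\Phi$ as a map $A\to Y$. We call a global section of an algebraic $\D_A$-module $M$ {\it exact} if it lies in $\sum_{i<n}\dd_i\Gamma(A,M)$. The key step is the following, where the order of a section is defined in Remark~\ref{R2.3}.

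\begin{ilem}\label{L1}
Let $L$ be a holonomic $\D_Y$-module, and $w$ a section of $L$ over a Zariski-open set whose complement has codimension at least $n$. Let $S$ be an irreducible component of the support of $w$, of codimension $c\leqslant n-1$. Assume that $c\geqslant2$, or that $c=1$ and the order of $w$ along $S$ is less than $\frac{n-1}2$. Then $g^*w$ is not exact in $g^*L$ for general $g\in\Phi$.
\end{ilem}

For $c\geqslant2$ the period attached to a node can vanish. We make $g^{-1}(S)$ acquire an $A_2$-singularity instead, which can be done with quadratic maps.

\begin{irem}\label{R1}
These results do not settle the conjecture for all cones. The local conjecture is a hypothesis in the last assertion of Theorem~\ref{T1} and in Theorem~\ref{T3}, and special members of the families are not covered. The condition $e_j\geqslant2$ cannot be dropped from Theorem~\ref{T2}: for $F=y$ and $g$ linear, we have $b_g(s)=s+1$.
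\end{irem}

\tableofcontents
\numberwithin{equation}{section}

\section{Motivic and topological zeta functions}\label{S1}

Let $h$ be a nonzero regular function on a smooth variety $X$. Take an embedded resolution $\rho:X'\to X$ which is an isomorphism over $\{h\ne0\}$. Write ${\rm div}(\rho^*h)=\sum_iN_iE_i$ and $K_{X'/X}=\sum_i(\nu_i-1)E_i$. Put $E_I:=\bigcap_{i\in I}E_i$ and $E_I^{\circ}:=E_I\setminus\bigcup_{i\notin I}E_i$, where $E_{\emptyset}=X'$. Up to normalization, the zeta functions of \cite{DL1}, \cite{DL2} are
\begin{align*}
Z_h&=\sum_I\,[E_I^{\circ}\to X]\prod_{i\in I}\frac{\LL-1}{\LL^{N_is+\nu_i}-1},\\
Z^{\rm top}_{h,x}&=\sum_I\chi\bigl(E_I^{\circ}\cap\rho^{-1}(x)\bigr)\prod_{i\in I}\frac1{N_is+\nu_i}.
\end{align*}
They do not depend on $\rho$. The first is a power series in $\LL^{-s}$ over the Grothendieck ring of $X$-varieties with $\LL$ inverted. Its fiber at $x$ is denoted by $Z_{h,x}$.

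We say that $b(s)=\prod_k(s+\al_k)$ {\it clears} such a series if its product with $\prod_k(1-\LL^{-c_ks-a_k})$ is a polynomial in $\LL^{-s}$, for some positive integers $a_k,c_k$ with $a_k/c_k=\al_k$. It clears a rational function of $s$ if their product has no poles. The conjecture with multiplicities {\it at $x$} says that $b_{h,x}$ clears $Z_{h,x}$, respectively $Z_{h,x}^{\rm top}$. The conjecture with multiplicities {\it on} an open set $U$ says that ${\rm lcm}_{x\in U}\,b_{h,x}$ clears $Z_h|_U$, respectively all the $Z^{\rm top}_{h,x}$ for $x\in U$. In the version without multiplicities, these polynomials may be replaced by their powers.

Set $A_i:=\{x_i=1\}$ and $W_i:=A_i\cap\{x_1=\dots=x_{i-1}=0\}$. The $W_i$ form a partition of $\PP^{n-1}$.

\begin{prop}\label{P1.1}
For general $g\in\Phi$ and every polynomial map $\varphi$ with leading part $g$, we have
\begin{equation}\label{1.1}
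\begin{aligned}
Z_{F\circ\varphi,0}&=\frac{\LL-1}{\LL^{ds+n}-1}\,\sum_{i=1}^n\int_{W_i}g^*Z_F,\\
Z^{\rm top}_{F\circ\varphi,0}&=\frac1{ds+n}\,\sum_{i=1}^n\int_{W_i}Z^{\rm top}_{F,g(x)}\,\ddd\chi.
\end{aligned}
\end{equation}
Here the first integral is the direct image to a point, and the second is taken with respect to the Euler characteristic.
\end{prop}

\begin{proof}
Choose a $\C^*$-equivariant embedded resolution $Y'\to Y$ of $F$. The evaluation map $\Phi\times A_i\to Y$ is smooth. By generic smoothness, $g|_{A_i}$ is therefore transversal to all the maps $E_I\to Y$ for general $g$.

The $i$th chart of the blowup of the origin is $\C\times A_i\ni(\tau,x)\mapsto\tau x$, with Jacobian $\pm\tau^{n-1}$. On it $F\circ\varphi=\tau^dF\circ\Psi$, where $\Psi_j(\tau,x):=\tau^{-e_j}\varphi_j(\tau x)$ and $\Psi(0,x)=g(x)$. By transversality, $(\C\times A_i)\times_YY'$ is smooth near $\tau=0$. Moreover $\{\tau=0\}$ and the pullbacks of the $E_k$ form a normal crossing divisor there, with numerical data $(d,n)$ and $(N_k,\nu_k)$. By equivariance these fiber products glue to an embedded resolution of $F\circ\varphi$ near $0$. This gives \eqref{1.1}.
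\end{proof}

\begin{rem}\label{R1.2}
The formulas \eqref{1.1} also hold with $F=f$ any form and $\varphi=g$ the identity, since $A_i$ is transversal to the $\C^*$-orbits. This is the usual formula for a cone, see \cite[Section 2]{BV}.
\end{rem}

\section{Initial part of the functional equation}\label{S2}

Set $\NN_k:=\D_Y[s]F^{s+k}$ for $k\in\Z$. Let $g\in\Phi$ with $f:=F\circ g\ne0$. Substituting $y=g(x)$ defines a morphism of $\D_A[s]$-modules
\begin{equation}\label{2.1}
g^*\NN_k\to\OO_A[f^{-1},s]f^s.
\end{equation}
Let $\NN_k(g)$ denote the space of global sections of its image.

\begin{prop}\label{P2.1}
If $\varphi$ has leading part $g$ and $h:=F\circ\varphi$, then
\begin{equation}\label{2.2}
b_{h,0}(s)f^s\in(s+\al)\NN_1(g)+\sum_{i<n}\dd_i\NN_1(g).
\end{equation}
\end{prop}

\begin{proof}
We first work on $\C^n$. Grade $\C[x,f^{-1},s]f^s$ by $\deg x_i=1$ and $\deg s=\deg f^s=0$, and complete it in the direction of increasing degree. The binomial expansion of $h^s=f^s(1+(h-f)/f)^s$ defines a map from $\C\{x\}[h^{-1},s]h^s$ to this completion, compatible with differential operators. Taylor's formula gives
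$$h^{s+1}=\sum_{a\in\Z_{\geqslant0}^N}\frac{(\varphi-g)^a}{a!}\,(\dd_y^aF^{s+1})(g),$$
where the term of index $a$ has order at least $d+|a|$. So the homogeneous components of $h^{s+1}$ have degree at least $d$. They lie in the $\C[x]$-span $R$ of the $(PF^{s+1})(g)$ for $P\in\D_Y[s]$, and $R$ is stable under the $\dd_i$ by the chain rule.

Write the functional equation as
$$b_{h,0}(s)h^s=p\,h^{s+1}+\sum_{i=1}^n\dd_iP_ih^{s+1},$$
with $p\in\C\{x\}[s]$ and differential operators $P_i$ depending polynomially on $s$. The term $p\,h^{s+1}$ has no component of degree $0$. Hence $b_{h,0}(s)f^s=\sum_i\dd_i\eta_i$, where the $\eta_i\in R$ are homogeneous of degree $1$. Euler's relation $\sum_ix_i\dd_i\eta_n=(ds+1)\eta_n$ can be written as
$$x_n\dd_n\eta_n=(ds+n)\eta_n-\sum_{i<n}\dd_i(x_i\eta_n).$$
Setting $x_n=1$, we obtain \eqref{2.2}.
\end{proof}

\begin{lem}\label{L2.2}
Let $T$ be a smooth irreducible affine variety, and $w$ a global section of a holonomic $\D_{T\times A}$-module $M$. Then either the restriction $w_t$ is exact for general $t\in T$, or it is non-exact for general $t\in T$.
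\end{lem}

\begin{proof}
The module $H:=\Gamma(M)/\sum_{i<n}\dd_i\Gamma(M)$ is the top cohomology of the direct image of $M$ to $T$. It is holonomic, hence a vector bundle on a dense open subset. By right exactness of the tensor product, its fiber at $t$ is $\Gamma(M_t)/\sum_{i<n}\dd_i\Gamma(M_t)$. The section $[w]$ of this bundle is either zero or nonzero at the general point.
\end{proof}

\begin{rem}\label{R2.3}
Let $w$ be a section of a holonomic module, and $S$ an irreducible component of its support, of codimension $c$. Near a general point of $S$, take coordinates in which $S=\{u_1=\dots=u_c=0\}$. By Kashiwara's equivalence, $\D w$ is there the direct image of a flat vector bundle $\E$ on $S$. So we can write uniquely
$$w=\sum_{|a|\leqslant j}\dd_u^a\bigl(w_a\,\de(u)\bigr)\quad\hbox{with}\quad w_a\in\E.$$
We call the least such $j$ the {\it order} of $w$ along $S$. The {\it symbol} of $w$ is the function $\xi\mapsto\sum_{|a|=j}w_a\xi^a$ on the conormal bundle $T_S^*Y$. The graded pieces of the order filtration are vector bundles on $S$. Hence this filtration and the symbol are compatible with pullback by maps transversal to $S$.
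\end{rem}

\section{Proof of Theorem~\ref{T1}}\label{S3}

Choose linear coordinates so that $p\in A$. Apply Proposition~\ref{P2.1} with $N=1$, $F=y$, $\varphi=h$, and put $s=-\al$. We find that $b_{h,0}(-\al)f^{-\al}$ is exact in $\OO_A[f^{-1}]f^{-\al}$. By Lemma~\ref{L2.2}, applied to a dense smooth affine open subset of $T$, it is enough to prove that $f_t^{-\al}$ is not exact for $t$ in a nonempty Euclidean-open subset of $T$.

Put $r:=n-1$ and $\ga:=\mu\al$. The form $f_{t_0}$ has multiplicity $2\mu$ at $p$. So $d\geqslant2\mu$, that is,
\begin{equation}\label{3.1}
0<\ga\leqslant\tfrac n2.
\end{equation}
By the Morse lemma with parameters, there are local coordinates $z_1,\dots,z_r$, depending holomorphically on $t$, in which $u_t=\ep-\sum_iz_i^2$. Here $\ep=\ep(t)$ is the critical value.

Fix $t$ near $t_0$ with $\ep\ne0$, and a determination of $\log\ep$. For a function $a(z)$ holomorphic on a fixed small ball and for ${\rm Re}\,\si>-1$, set
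$$I(a,\si):=\ep^{\si+r/2}\int_{v\in\R^r,\,|v|<1}a(\sqrt{\ep}\,v)\,(1-|v|^2)^{\si}\,\ddd v.$$
Let $a_k$ be the homogeneous part of $a$ of degree $k$. In polar coordinates we get
\begin{equation}\label{3.2}
\frac{I(a,\si)}{\Gamma(\si+1)}=\sum_{k\geqslant0}\frac{\Gamma(\frac r2+k)\,\ep^{\si+r/2+k}}{2\,\Gamma(\si+1+\frac r2+k)}\int_{|v|=1}a_{2k}.
\end{equation}
The right-hand side is an entire function of $\si$. We also have
$$I(au_t,\si)=I(a,\si+1),\qquad I(\dd_{z_i}a,\si)+\si I(a\,\dd_{z_i}u_t,\si-1)=0.$$
The second identity follows from Stokes' formula for ${\rm Re}\,\si\gg0$, and then by continuation. For integers $k\geqslant0$, define
$$\ell\bigl(a\,u_t^{-\ga-k}\,\ddd z\bigr):=\frac{I(a,\si-k)}{\Gamma(\si+1)}\Big|_{\si=-\ga}.$$
This is finite, because $\Gamma(\si-k+1)/\Gamma(\si+1)$ has poles only at $0,\dots,k-1$, whereas $-\ga<0$. By the two identities, $\ell$ is a well-defined linear form which vanishes on exact forms.

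Now $f_t^{-\al}\ddd x_1\cdots\ddd x_{n-1}=a\,u_t^{-\ga}\ddd z$, where $a$ is a Jacobian determinant, hence a unit. By \eqref{3.2}, the value of $\ell$ on this form is
$$\ep^{r/2-\ga}\biggl(\frac{\pi^{r/2}\,a(0)}{\Gamma(\frac{n+1}2-\ga)}+O(\ep)\biggr),$$
uniformly for $t$ near $t_0$. By \eqref{3.1} we have $\frac{n+1}2-\ga\geqslant\frac12$. So the value is nonzero for all $t$ close to $t_0$ with $\ep(t)\ne0$. This proves the first assertion of Theorem~\ref{T1}. The second follows from Remark~\ref{R1.2}, since every $b_{f,x}$ divides $b_{f,0}$.\qed

\begin{proof}[Proof of Corollary~{\rm\ref{C1}}]
We check that each family acquires a node.

(a) Take a component of $\{G=0\}\subset A\times\C$ which dominates $A$. Near a general point of it, $G$ is a unit times $(y-\theta(x))^{\mu}$ with $\theta$ holomorphic. Since $e\geqslant2$, we can prescribe the $2$-jet of $g$ so that $g-\theta$ has a nondegenerate critical point with value $0$. Adding a small constant to $g|_A$ smooths this node.

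(b) Take $0\ne a\in I_{d-2}$, and a quadratic form $q$ of rank $n-1$ whose vertex $p\in A$ satisfies $a(p)\ne0$. Then $aq\in I_d$ has a node at $p$, which is smoothed by $a(q+\ep x_n^2)$.

(c) At a general point of the given component, the second fundamental form has rank at least $n-1$. So it is nondegenerate on some tangent linear space of dimension $n-1$. The section of the component by this space has a node, which is smoothed by translating the space in a normal direction.
\end{proof}

\section{Proof of Theorems~\ref{T2} and \ref{T3}}\label{S4}

By \cite{Ka}, the $\D_Y$-modules
$$Q:=\NN_0/\NN_1,\qquad L:=\NN_1/(s+\al)\NN_1$$
are holonomic. Let $[F^s]\in Q$ be the class of $F^s$. For $b\in\C[s]$, the support of $b[F^s]$ is the set of $y$ such that $b_{F,y}$ does not divide $b$. Hence $B$ generates the ideal of those $b$ for which this support has codimension at least $n$.

The evaluation map $\Phi\times A\to Y$ is smooth, and $\dim A=n-1$. So a general $g$ satisfies $g(A)\subset Y^{\circ}$. It is also transversal to a stratification whose conormal bundles contain the characteristic variety $\Ch(Q)$. Then $g$ is non-characteristic for all subquotients of $Q$, so that their higher Tor sheaves with $\OO_A$ vanish \cite[Theorem 2.4.6]{HTT}. Each $\NN_k/\NN_{k+1}$ is isomorphic to $Q$ as a $\D_Y$-module, and $\bigcup_k\NN_k=\OO_Y[F^{-1},s]F^s$. It follows that the maps \eqref{2.1} are injective, that is,
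\begin{equation}\label{4.1}
\NN_k(g)=\Gamma(A,g^*\NN_k).
\end{equation}
Set $b:=b_{F\circ\varphi,0}$. All the conditions imposed on $g$ below are independent of the higher order terms of $\varphi$.

\begin{lem}\label{L4.1}
For general $g$, the polynomial $B$ divides $b$.
\end{lem}

\begin{proof}
By \eqref{2.2} and \eqref{4.1}, the pullback of $b[F^s]$ vanishes in $g^*Q$. Since $b_F$ annihilates $Q$, the same holds with $b$ replaced by $\gcd(b,b_F)$. There are only finitely many monic divisors $b'$ of $b_F$. So it suffices to show, for each $b'$ not divisible by $B$, that the pullback of $v:=b'[F^s]$ is nonzero for general $g$.

The support of $v$ has a component $S$ of codimension at most $n-1$. Let $S^{\circ}\subset S$ be a dense open subset where Remark~\ref{R2.3} applies and the symbol of $v$ is nonzero on each conormal space. Some affine linear map $A\to Y$ meets $S^{\circ}$ transversally at a point. This property is constructible and stable under small perturbation, so a general $g$ has it. Then $g^*v\ne0$ in $g^*(\D_Yv)$ by Remark~\ref{R2.3}. This module injects into $g^*Q$ by the vanishing of Tor.
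\end{proof}

It remains to show that the multiplicity of $-\al$ in $b$ is greater than in $B$.

\subsection{Case I} Assume $B(-\al)\ne0$. Near a general point $y_0$ of a component of $\{F=0\}$, write $F=u^{\mu}$ with $\ddd u\ne0$. Take a vector $v$ with $\ddd u_{y_0}(v)\ne0$. The maps
$$A\ni x\mapsto y_0+(\ep+x_1^2+\dots+x_{n-1}^2)\,v$$
belong to $\Phi$, since all $e_j\geqslant2$. They show that the family $(F\circ g)_{g\in\Phi}$ acquires a node. So $b(-\al)=0$ by Theorem~\ref{T1}.

\subsection{Case II} Assume $B(-\al)=0$. Over $Y^{\circ}$ we have $B(s)F^s\in\NN_1$. Let $w$ be its class in $L|_{Y^{\circ}}$. Since $\NN_0$ has no $\C[s]$-torsion, $w$ vanishes at $y\in Y^{\circ}$ if and only if $b_{F,y}$ divides $B/(s+\al)$. So the support of $w$ is contained in $\{F=0\}$. By the minimality of $B$, it has a component $S$ of codimension $c$ with $1\leqslant c\leqslant n-1$.

If $c=1$, write $F=u^{\mu}$ near a general point of $S$, with $u$ a local coordinate. Then
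$$u\dd_uw=\mu s\,w=-\mu\al\,w.$$
The operator $u\dd_u$ acts on $\dd_u^j\de(u)$ by $-j-1$. Hence the order of $w$ along $S$ is $\mu\al-1$. Every irreducible factor of $F$ has weighted degree at least $2$, so $d\geqslant2\mu$. This gives
$$\mu\al-1\leqslant\tfrac n2-1<\tfrac{n-1}2.$$
Thus Lemma~\ref{L1} applies for any value of $c$, and $g^*w$ is not exact for general $g$.

By Lemma~\ref{L4.1}, write $b=b_1B$. Using \eqref{4.1}, we can reduce \eqref{2.2} modulo $(s+\al)\NN_1(g)$. We find that $b_1(-\al)\,g^*w$ is exact in $g^*L$. Hence $b_1(-\al)=0$, and Theorem~\ref{T2} is proved.\qed

\begin{proof}[Proof of Theorem~{\rm\ref{T3}}]
For general $g$ we have $g(W_i)\subset Y^{\circ}$ for all $i$. By hypothesis, $B$ clears the zeta function of $F$ on $Y^{\circ}$. By \eqref{1.1}, $(s+\al)B$ then clears the zeta function of $F\circ\varphi$ at $0$. This polynomial divides $b$ by Theorem~\ref{T2}. For the version without multiplicities, replace $B$ and $b$ by powers.
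\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{C2}}]
We check the hypothesis of Theorem~\ref{T3}.

(a) Blowing up the dense edges gives an embedded resolution. Its candidate poles are the numbers $-n'/d'$, where $n'$ is the codimension of a dense edge and $d'$ is the multiplicity of $F$ along it \cite{BMT}. Each is a root of the local Bernstein-Sato polynomial along that edge, by the $n/d$-theorem for essential indecomposable central arrangements \cite{DY}, \cite{Wu}.

(b) Blowing up the rank loci in turn gives an embedded resolution with one divisor for each corank $j\geqslant1$. It has numerical data $(j,j^2)$ and lies over the locus of corank at least $j$. At a matrix of corank $j$ we have $b_{F,y}=(s+1)\cdots(s+j)$ by Cayley's formula.

(c) This is \cite[Theorem 4]{Sa} at the origin, and \cite{Lo} at the other points.
\end{proof}

\begin{rem}\label{R4.2}
Let $f$ be the determinant of a $k\times k$ matrix of general forms of degree $e\geqslant2$. By Theorem~\ref{T2}, $b_f(s)$ is divisible by
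$$\bigl(s+\tfrac n{ke}\bigr)\prod_{1\leqslant j\leqslant k,\ j^2<n}(s+j).$$
For $k=3$, $e=2$, $n=18$ this is $(s+1)(s+2)(s+3)^2$. Here the singular locus of $Z$ has dimension $13$, and the minimal exponent of $Z$ is $2<\frac nd$.
\end{rem}

\section{Proof of Lemma~\ref{L1}}\label{S5}

We use the following standard facts about a holonomic module $M$, see \cite[Chapters 2, 4]{HTT} and \cite[Chapters 8, 10, 11]{KS}.
\begin{itemize}
\item[(i)] Non-characteristic pullback is exact and commutes with the de Rham functor. The characteristic variety of the pullback is contained in the pullback of $\Ch(M)$.
\item[(ii)] The de Rham complex $\DR(M)$ is perverse up to shift, and its micro-support is $\Ch(M)$.
\item[(iii)] The vanishing cycle functor of a function $\ep$, suitably shifted, is exact on perverse sheaves. The vanishing cycles of $\DR(M)$ are supported at the points where $\ddd\ep\in\Ch(M)$.
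\end{itemize}
Suppose the lemma is false. By Lemma~\ref{L2.2}, $g^*w$ is then exact for all $g$ in a dense Zariski-open subset $\Phi'\subset\Phi$. Put $M:=\D w\subset L$ and $r:=n-c\geqslant1$. Let $j$ be the order of $w$ along $S$.

\subsection{A tangent map} Choose a general point $(y_0,\xi)\in T^*_SY$. Then the symbol of $w$ is nonzero at $\xi$, and $\Ch(L)$ coincides with $T_S^*Y$ near $(y_0,\xi)$. Moreover the fiber of $\Ch(L)$ over $y_0$ is contained in $T_S^*Y$, by Whitney's condition (a).

Take affine linear coordinates on $Y$ centered at $y_0$, such that $\ddd y_1=\xi$ and $\ddd y_1,\dots,\ddd y_c$ span the conormal space of $S$ at $y_0$. Denote the coordinates of $A$ by $v_2,\dots,v_c,z_1,\dots,z_r$. Define $g_0:A\to Y$ by
$$g_0:=\begin{cases}(z_1^2+\dots+z_r^2,\ 0,\dots,0)&\hbox{if}\ c=1,\\
(v_2z_1+z_2^2+\dots+z_r^2,\ v_2-z_1^2,\ v_3,\dots,v_c,\ 0,\dots,0)&\hbox{if}\ c\geqslant2.\end{cases}$$
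This map has degree $2$, so it belongs to $\Phi$. The scheme $g_0^{-1}(S)$ has at $0$ a singularity of type $A_1$ if $c=1$, and of type $A_2$ if $c\geqslant2$.

Choose $\psi\in\Phi$ with $\xi(\psi(0))\ne0$, such that the line $g_{\ep}:=g_0+\ep\psi$ meets $\Phi'$. Then $g_{\ep}^*w$ is exact for all small $\ep\ne0$. The map
$$G:X:=A\times\C\to Y,\qquad G(x,\ep):=g_{\ep}(x),$$
is transversal to $S$ at the origin, hence non-characteristic for $L$ near it. Also $G^*\xi$ is a nonzero multiple of $\ddd\ep$ at the origin. The germ $\widetilde S:=G^{-1}(S)$ is smooth of dimension $r$, and the zero scheme of $q:=\ep|_{\widetilde S}$ is $g_0^{-1}(S)$. So in suitable coordinates on $\widetilde S$, again denoted by $z$, we have
$$q=z_1^2+\dots+z_r^2\ \ \hbox{if}\ c=1,\qquad q=z_1^3+z_2^2+\dots+z_r^2\ \ \hbox{if}\ c\geqslant2.$$
Let $\be$ be the sum of the weights of $q$, that is, $\be=\frac{n-1}2$ if $c=1$ and $\be=\frac r2-\frac16$ if $c\geqslant2$. In the first case $\be>j$ by hypothesis. In the second case $\be\notin\Z$. In both cases
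\begin{equation}\label{5.1}
\kappa:=(\be-1)(\be-2)\cdots(\be-j)\ne0.
\end{equation}

\subsection{Passing from $L$ to $M$} We claim that, near the origin of $X$, the covector $\ddd\ep$ belongs to $\Ch(G^*L)$ at no point other than the origin. Indeed, suppose $\ddd\ep=G^*\xi'$ at a point close to the origin, with $\xi'\in\Ch(L)$. Since $G$ is non-characteristic, such $\xi'$ are bounded. Since $G^*$ is injective on the conormal space of $S$ at $y_0$, the covector $\xi'$ is close to a fixed nonzero multiple of $\xi$. Thus $\xi'\in T_S^*Y$. The point is then a critical point of $q$, hence the origin.

Let $X_{\ep}$ be the intersection of a small ball about the origin with $A\times\{\ep\}$, for $0<|\ep|\ll1$. Let $V_M$ and $V_L$ be the stalks at the origin of the vanishing cycles of $\DR(G^*M)$ and $\DR(G^*L)$. By the claim and (iii), both perverse sheaves of vanishing cycles are locally supported at the origin. So $V_M\to V_L$ is injective by (i) and (iii). The canonical maps from nearby to vanishing cycles give a commutative square
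$$\begin{array}{ccc}
H^{n-1}\bigl(X_{\ep},\DR(g_{\ep}^*M)\bigr)&\longrightarrow&V_M\\
\downarrow&&\downarrow\\
H^{n-1}\bigl(X_{\ep},\DR(g_{\ep}^*L)\bigr)&\longrightarrow&V_L,
\end{array}$$
where the de Rham complexes begin in degree $0$. The class of $g_{\ep}^*w\,\ddd x_1\cdots\ddd x_{n-1}$ in the upper left group maps to zero in the lower left group, by exactness. Hence its image in $V_M$ is zero.

The module $G^*M$ is the direct image of a flat bundle $\E$ on $\widetilde S$. So the upper arrow is the projection from $H^{r-1}(\{q=\ep\})\otimes\E_0$ to the reduced cohomology of the Milnor fiber of $q$. We conclude that the above class has period zero on every vanishing cycle of $q$, for all small $\ep\ne0$.

\subsection{The period} Extend the $z_i$ to $X$. Choose functions $u_2,\dots,u_c$ vanishing on $\widetilde S$ such that $(\ep,u_2,\dots,u_c,z)$ is a coordinate system, and put $u_1:=\ep-q(z)$. Then $\widetilde S=\{u_1=\dots=u_c=0\}$. The derivation $\dd_{u_1}$ of the system $(u,z)$ equals $\dd_{\ep}$ of the system $(\ep,u_2,\dots,u_c,z)$. As a relative form over the $\ep$-line, we can write
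$$G^*w\,\ddd x_1\cdots\ddd x_{n-1}=\sum_{|a|\leqslant j}\dd_u^a\bigl(w_a(z)\,\de(u)\bigr)\,\ddd u_2\cdots\ddd u_c\,\ddd z.$$
Here the $w_a$ take values in $\E_0$, using a flat trivialization of $\E$. Put $w_k:=w_{(k,0,\dots,0)}$. At the origin $\ddd u_1=\ddd\ep$ is proportional to $G^*\xi$. So $w_j(0)\ne0$ by Remark~\ref{R2.3} and the choice of $\xi$.

The terms involving $\dd_{u_i}$ with $i\geqslant2$ are exact on the fibers, and $\dd_{\ep}$ induces the Gauss-Manin connection. The period over a horizontal family of vanishing cycles $\ga(\ep)$ is therefore, up to a nonzero constant,
\begin{equation}\label{5.2}
\sum_{k=0}^j\Bigl(\frac{\ddd}{\ddd\ep}\Bigr)^k\int_{\ga(\ep)}w_k(z)\,\frac{\ddd z}{\ddd q}.
\end{equation}
For a weighted homogeneous isolated singularity, the class of $\ddd z/\ddd q$ in the reduced cohomology of the Milnor fiber is nonzero. By homogeneity we can thus choose $\ga(\ep)$, with complex coefficients, so that $\int_{\ga(\ep)}\ddd z/\ddd q=\ep^{\be-1}$. Each nonconstant monomial of $w_k$ contributes a higher power of $\ep$, and the resulting convergent series can be differentiated termwise. So \eqref{5.2} equals
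$$\bigl(\kappa\,w_j(0)+o(1)\bigr)\,\ep^{\be-1-j}.$$
By \eqref{5.1} this is nonzero for small $\ep\ne0$, a contradiction. This proves Lemma~\ref{L1}.\qed

\begin{thebibliography}{BMT}
\bibitem[BV]{BV} D.~Bath and W.~Veys, The strong monodromy conjecture for a class of homogeneous polynomials in three variables, arXiv:2602.20922.
\bibitem[BBV]{BBV} G.~Blanco, N.~Budur and R.~van der Veer, Monodromy conjecture for semi-quasihomogeneous hypersurfaces, arXiv:2106.11015.
\bibitem[BMT]{BMT} N.~Budur, M.~Musta\c t\u a and Z.~Teitler, The monodromy conjecture for hyperplane arrangements, Geom.\ Dedicata 153 (2011), 131--137.
\bibitem[BvV]{BvV} N.~Budur and R.~van der Veer, Monodromy conjecture for log generic polynomials, arXiv:2007.02594.
\bibitem[DY]{DY} D.~Davis and R.~Yang, Multivariate $V$-filtrations and the strong monodromy conjecture for hyperplane arrangements, arXiv:2605.25314.
\bibitem[DL1]{DL1} J.~Denef and F.~Loeser, Caract\'eristiques d'Euler-Poincar\'e, fonctions z\^eta locales et modifications analytiques, J.\ Amer.\ Math.\ Soc.\ 5 (1992), 705--720.
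\bibitem[DL2]{DL2} J.~Denef and F.~Loeser, Motivic Igusa zeta functions, J.\ Algebraic Geom.\ 7 (1998), 505--537.
\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, $D$-modules, perverse sheaves, and representation theory, Birkh\"auser, 2008.
\bibitem[Ka]{Ka} M.~Kashiwara, $B$-functions and holonomic systems, Invent.\ Math.\ 38 (1976), 33--53.
\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, Sheaves on manifolds, Springer, 1990.
\bibitem[Le]{Le} J.~Leray, Le calcul diff\'erentiel et int\'egral sur une vari\'et\'e analytique complexe, Bull.\ Soc.\ Math.\ France 87 (1959), 81--180.
\bibitem[Lo]{Lo} F.~Loeser, Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein, Amer.\ J.\ Math.\ 110 (1988), 1--21.
\bibitem[Ma]{Ma} B.~Malgrange, Int\'egrales asymptotiques et monodromie, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 7 (1974), 405--430.
\bibitem[Pa]{Pa} S.~G.~Park, The GIT stability and Hodge structures of hypersurfaces via minimal exponent, preprint, 2025.
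\bibitem[Sa]{Sa} M.~Saito, Strong monodromy conjecture for defining polynomials of projective hypersurfaces having only weighted homogeneous isolated singularities, arXiv:2602.24153.
\bibitem[Wa]{Wa} U.~Walther, Bernstein-Sato polynomial versus cohomology of the Milnor fiber for generic hyperplane arrangements, Compos.\ Math.\ 141 (2005), 121--145.
\bibitem[Wu]{Wu} L.~Wu, The strong monodromy conjecture for hyperplane arrangements, arXiv:2605.25335.
\end{thebibliography}
\end{document}
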